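\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pcal}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[2][]{\left\lVert #2\right\rVert_{#1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of endpoint magnetic norm inflation for viscous non-resistive incompressible MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ban, Guo and Guo on magnetic norm inflation for viscous, non-resistive magnetohydrodynamics in
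\[
   \dot B^{-1}_{\infty,1}(\R^d)\times \dot B^{0}_{\infty,1}(\R^d),
   \qquad d\ge2.
\]
The conclusion is also stronger: both initial fields are compactly supported, and the magnetic field becomes large already in $L^\infty$. Parabolic scaling makes the Lorentz force negligible, so it suffices to find a Navier--Stokes flow with small data and large accumulated strain at a stagnation point. The Reynolds stress of one modulated plane wave generates such a flow. The nonlinear analysis consists of two Gronwall estimates, and the magnetic lower bound comes from a scalar ordinary differential equation.
\end{abstract}

\end{frontmatter}

\section{Introduction and main result}
\label{sec:intro}

\subsection{The equation and the endpoint problem}

Let $d\ge2$ and $\nu>0$. The velocity $u$, magnetic field $b$ and pressure $P$ of a viscous, perfectly conducting, incompressible fluid in $\R^d$ obey
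\begin{equation}
\label{eq:MHD}
\left\{
\begin{aligned}
  &\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla P=(b\cdot\nabla)b,\\
  &\partial_tb+(u\cdot\nabla)b=(b\cdot\nabla)u,\\
  &\diver u=\diver b=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}
\right.
\end{equation}
Since nothing smooths $b$, the borderline spaces for the data are $\dot B^{d/p-1}_{p,r}\times\dot B^{d/p}_{p,r}$. For the local theory with $r=1$ and finite $p$, see \cite{LTY,Guo} and the references there. For $r>1$ and $1\le p\le\infty$, Chen, Nie and Ye \cite{CNY} showed that the magnetic norm inflates. Inflation in Sobolev pairs outside this scale is studied in \cite{WYY,YWang}.

In the remaining case $p=\infty$, $r=1$, the Navier--Stokes equations are themselves ill-posed. This was shown by B.~Wang \cite{BWang}, following the work of Bourgain and Pavlovi\'c \cite{BP} on $r=\infty$, but it gives no information about $b$. Inflation of the magnetic component was proved by Ban, Guo and Guo \cite{BGG}. They create a small magnetic response in each of many dyadic shells, control each response by an analytic expansion in Lagrangian coordinates, and glue the resulting solutions together at large distances. The purpose of this paper is to prove their theorem by a more elementary route.

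\subsection{Main theorem}

Put $H^\infty=\bigcap_{m\ge0}H^m(\R^d)$. We call a solution \emph{classical} on a time interval $I$ if $u,b\in C^1(I;H^\infty)$.

\begin{theorem}[Endpoint magnetic norm inflation]
\label{thm:main}
Let $d\ge2$ and $\nu>0$. For every $\varepsilon>0$ there are divergence-free fields $u_0,b_0\in C_c^\infty(\R^d;\R^d)$ and a time $t_\varepsilon\in(0,\varepsilon)$ such that
\begin{equation}
\label{eq:small}
  \norm[\dot B^{-1}_{\infty,1}]{u_0}+\norm[\dot B^{0}_{\infty,1}]{b_0}<\varepsilon,
\end{equation}
the classical solution of \eqref{eq:MHD} exists on $[0,t_\varepsilon]$, and
\begin{equation}
\label{eq:large}
  \norm[\dot B^{0}_{\infty,1}]{b(t_\varepsilon)}\ge|b(t_\varepsilon,0)|>\varepsilon^{-1}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{BGG}, where $u_0$ is a Schwartz field and the lower bound concerns only the Besov norm. The only result about \eqref{eq:MHD} that we take from the literature is the local theory for smooth data, recalled in Section~\ref{sec:classical}.

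\paragraph{Relation to earlier constructions}
Several ingredients are borrowed. The transfer from high to low frequencies is the mechanism of \cite{BP}, and a single carrier frequency feeds many lower scales in \cite{BWang} and \cite{BGG}. Prescribing the low-frequency flow through the amplitude of a rapidly decaying wave is an idea used by Coiculescu and Palasek \cite{CP}. Nested symmetric bubbles, whose strains add up at a hyperbolic point while a square-summed norm stays small, come from the work of Bourgain and Li \cite{BL} on the Euler equations; see also \cite{EJ}. The Fourier norms are those of Lei and Lin \cite{LL}, which also appear in \cite{BGG}. Our stability condition resembles the nonlinear smallness condition of Chemin and Gallagher \cite{CG}. The weakness of the Lorentz force over short times is already exploited in \cite{CNY}.

The contribution here is to combine these ideas so that the magnetic field has to be computed at only one point. This removes the Lagrangian Stokes estimates, the analytic expansion, the shellwise test functionals and the gluing of \cite{BGG}.

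\subsection{Proof architecture}

The symmetry $(u,b)\mapsto\lambda(u,b)(\lambda^2t,\lambda x)$ of \eqref{eq:MHD}, with $\lambda$ dyadic, preserves the first norm in \eqref{eq:small} and multiplies the second by $\lambda$. We may therefore work with an arbitrarily weak magnetic field and restore its size at the end. Such a field is carried almost passively by a Navier--Stokes flow $U$. Under reflection symmetry, its first component at the origin is amplified by approximately
\[
  \exp\int_0^1\partial_1U_1(t,0)\dd t.
\]

To make the exponent large, we start from a velocity close to $Ka(x)\cos(Kx_1)e_2$. For large $K$, its $\dot B^{-1}_{\infty,1}$ norm is controlled by $\norm[L^\infty]{a}$. The wave dies out in a time of order $K^{-2}$ and leaves behind the velocity $-\frac14\Pcal\diver(a^2e_2\otimes e_2)$, where $\Pcal$ is the Leray projector. We let $a$ consist of $N$ disjoint dilates of one profile, each of height $\theta$. Their contributions to the exponent add up to a multiple of $N\theta^2$, while the self-interaction of the remaining flow has size $N\theta^4$. The choice $\theta=N^{-1/3}$ makes the first quantity large and the second small. The parameters are fixed in the order $N$, $K$, $\lambda$.

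Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:wave} constructs the amplitude and the wave, and Section~\ref{sec:NS} passes to an exact Navier--Stokes flow. The magnetic field is added in Section~\ref{sec:proof}.

\section{Functional setting and classical solutions}
\label{sec:prelim}

We take $\nu=1$ until the final rescaling. Constants $C$ depend only on $d$ and on cutoffs, profiles and indices fixed once and for all; any further dependence is shown by a subscript. Vectors and matrices carry their Euclidean norms. We write $\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, so that $\nabla^\perp f$ is always divergence free. Fix a real radial function $\chi\in C_c^\infty(B(0,1/2))$ equal to one near the origin.

\subsection{Besov and weighted Fourier $L^1$ norms}

Let $\dot\Delta_j=\varphi(2^{-j}D)$, $j\in\Z$, be the blocks of any smooth homogeneous dyadic partition of unity \cite{BCD}. With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dd x$, define
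\[
  \norm[\dot B^\sigma_{\infty,1}]{f}=\sum_{j\in\Z}2^{j\sigma}\|\dot\Delta_jf\|_{L^\infty},
  \qquad
  \norm[\cX^\sigma]{f}=(2\pi)^{-d}\int_{\R^d}|\xi|^\sigma|\widehat f(\xi)|\dd\xi.
\]
We apply these norms only to $f\in H^\infty$. Then $\widehat f\in L^1$, the series $\sum_j\dot\Delta_jf$ converges uniformly to $f$, and
\begin{equation}
\label{eq:embed}
  \norm[L^\infty]{f}\le\norm[\dot B^0_{\infty,1}]{f}\le C\norm[\cX^0]{f}<\infty,
  \qquad
  \norm[L^\infty]{\nabla f}\le\norm[\cX^1]{f}<\infty.
\end{equation}
The definitions, Young's convolution inequality and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:X}
\begin{gathered}
  \norm[\cX^{-1}]{\Pcal\diver M}\le\norm[\cX^0]{M},
  \qquad
  \norm[\cX^0]{f\otimes g}\le\norm[\cX^0]{f}\norm[\cX^0]{g},\\
  \norm[\cX^0]{f}^2\le\norm[\cX^{-1}]{f}\norm[\cX^1]{f}.
\end{gathered}
\end{equation}
The $\cX^0$ norm is invariant under dilations. It does not increase under the heat flow or under multiplication by $\sin(Kx_1)$ or $\cos(Kx_1)$.

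\subsection{Local theory and reflection symmetry}
\label{sec:classical}

We use the following standard fact. Divergence-free data in $H^\infty$ generate a unique maximal classical solution of \eqref{eq:MHD} on an interval $[0,T^*)$, and
\begin{equation}
\label{eq:continuation}
  T^*<\infty\quad\Longrightarrow\quad
  \int_0^{T^*}\big(\norm[L^\infty]{\nabla u}+\norm[L^\infty]{\nabla b}\big)\dd t=\infty.
\end{equation}
It follows from the usual energy method, which is the same in every dimension; see \cite[Chapter~3]{MB} and \cite[Chapter~4]{BCD} for the method, and \cite{FMRR,LTY} for local theories of \eqref{eq:MHD} with much rougher data. The underlying a priori bound is the case $U=0$ of \eqref{eq:energy} below. If $b_0=0$, then $b\equiv0$ and $u$ is the classical Navier--Stokes solution.

Let $S_i$ be the reflection that changes the sign of $x_i$. A vector field $u$ is called \emph{symmetric} if $u(S_ix)=S_iu(x)$ for all $i$. Equivalently, each $u_i$ is odd in $x_i$ and even in the other variables. A smooth symmetric field satisfies
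\begin{equation}
\label{eq:stagnation}
  u(0)=0,\qquad \partial_ju_1(0)=0\quad(j\ne1).
\end{equation}

\section{A modulated wave and its low-frequency response}
\label{sec:wave}

\subsection{The strain produced at one scale}

\begin{lemma}[A profile with positive strain]
\label{lem:profile}
There is a real function $\psi\in C_c^\infty(\{1<|x|<2\})$, odd in $x_2$ and even in the other variables, with the following property. If
\[
  V=-\tfrac14\Pcal\diver(\psi^2e_2\otimes e_2),
  \qquad
  \gamma(t)=(\partial_1e^{t\Delta}V_1)(0),
\]
then $\gamma\in L^1(0,\infty)$ and $\kappa:=\int_0^\infty\gamma(t)\dd t>0$.
\end{lemma}

\begin{proof}
For any smooth $\psi$ compactly supported in the annulus,
\[
  \widehat{\partial_1V_1}(\xi)=-\frac{\xi_1^2\xi_2^2}{4|\xi|^2}\,\widehat{\psi^2}(\xi).
\]
Hence $\gamma$ is integrable. Let $h_t(y)=(4\pi t)^{-d/2}e^{-|y|^2/(4t)}$. The identity $|\xi|^{-4}=\int_0^\infty te^{-t|\xi|^2}\dd t$ gives
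\[
  \kappa=-\frac1{4(2\pi)^d}\int_{\R^d}\frac{\xi_1^2\xi_2^2}{|\xi|^4}\,\widehat{\psi^2}(\xi)\dd\xi
  =\int_{\R^d}k(y)\psi(y)^2\dd y,
\]
where
\[
  k(y)=-\frac14\int_0^\infty t\,\partial_1^2\partial_2^2h_t(y)\dd t
  =\frac1{16}\int_0^\infty\Big(1-\frac{y_1^2}{2t}\Big)\Big(\frac{y_2^2}{2t}-1\Big)h_t(y)\,\frac{\mathrm dt}{t}.
\]
This integral converges absolutely and locally uniformly for $y\ne0$, so $k$ is even and continuous there. At $y=re_2$ with $r>0$, the substitution $s=r^2/(4t)$ yields
\[
  k(re_2)=\frac1{16\pi^{d/2}r^d}\int_0^\infty(2s-1)s^{d/2-1}e^{-s}\dd s
  =\frac{(d-1)\Gamma(d/2)}{16\pi^{d/2}r^d}>0.
\]
It therefore suffices to take $\psi(x)=\chi\big((x-\frac32e_2)/r_0\big)-\chi\big((x+\frac32e_2)/r_0\big)$ with $r_0>0$ small.
\end{proof}

\subsection{Accumulation over many scales}

Fix this $\psi$. For an integer $N\ge1$, set
\begin{equation}
\label{eq:a}
\begin{gathered}
  a(x)=N^{-1/3}\sum_{j=1}^N\psi(2^jx),\\
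  v_0=-\tfrac14\Pcal\diver(a^2e_2\otimes e_2)\in H^\infty,
  \qquad v(t)=e^{t\Delta}v_0.
\end{gathered}
\end{equation}

\begin{lemma}[Large strain with small self-interaction]
\label{lem:scales}
One has
\begin{equation}
\label{eq:beta}
  \norm[L^\infty]{a}\le CN^{-1/3},
  \qquad
  \beta_N:=\int_0^1\norm[\cX^0]{v(t)}^2\dd t\le CN^{-1/3},
\end{equation}
and, as $N\to\infty$,
\begin{equation}
\label{eq:strain}
  \int_0^1\partial_1v_1(t,0)\dd t=(\kappa+o(1))N^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
The summands of $a$ have disjoint supports. This gives the bound on $a$. It also shows that $a^2$ contains no cross terms, so
\[
  v(t,x)=N^{-2/3}\sum_{j=1}^N2^j\big(e^{4^jt\Delta}V\big)(2^jx).
\]
The left side of \eqref{eq:strain} thus equals $N^{-2/3}\sum_{j=1}^N\int_0^{4^j}\gamma(t)\dd t$. The integrals in this sum tend to $\kappa$ as $j\to\infty$, which proves \eqref{eq:strain}.

The function $F(t)=\norm[\cX^0]{e^{t\Delta}V}$ is bounded. Since $|\xi|^{-1}$ is locally integrable for $d\ge2$,
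\[
  \int_0^\infty F(t)\dd t=\norm[\cX^{-2}]{V}\le\tfrac14\norm[\cX^{-1}]{\psi^2}<\infty.
\]
Consequently,
\begin{align*}
  \beta_N&\le2N^{-4/3}\sum_{1\le i\le j\le N}2^{i+j}\int_0^\infty F(4^it)F(4^jt)\dd t\\
  &\le2N^{-4/3}\norm[L^\infty]{F}\norm[L^1]{F}\sum_{1\le i\le j\le N}2^{i-j}
  \le CN^{-1/3}.\qedhere
\end{align*}
\end{proof}

\subsection{The carrier wave}

For $K\ge1$, define
\begin{equation}
\label{eq:W}
  W=\nabla^\perp\big(a\sin(Kx_1)\big)=Ka\cos(Kx_1)e_2+\sin(Kx_1)\nabla^\perp a.
\end{equation}
This field is smooth, compactly supported and divergence free. It is symmetric because $a\sin(Kx_1)$ is odd in each of $x_1,x_2$ and even in the remaining variables.

\begin{lemma}[Input size and Reynolds stress]
\label{lem:wave}
For each fixed $N$,
\begin{equation}
\label{eq:W-small}
  \limsup_{K\to\infty}\norm[\dot B^{-1}_{\infty,1}]{W}\le C\norm[L^\infty]{a},
\end{equation}
with $C$ independent of $N$. Moreover, for all $K\ge1$,
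\begin{equation}
\label{eq:W-errors}
  \norm[\cX^0]{W}
  +\norm[\cX^{-1}]{(\Delta+K^2)W}
  +\norm[\cX^{-1}]{\Pcal\diver(W\otimes W)+2K^2v_0}\le C_NK.
\end{equation}
\end{lemma}

\begin{proof}
Put $a_K=\chi(D/K)a$, so that $\norm[L^\infty]{a_K}\le C\norm[L^\infty]{a}$. The spectrum of $a_K\sin(Kx_1)$ lies in $\{K/2\le|\xi|\le3K/2\}$ and meets a bounded number of dyadic shells. By Bernstein's inequality and \eqref{eq:embed},
\[
  \norm[\dot B^{-1}_{\infty,1}]{W}
  \le C\norm[\dot B^0_{\infty,1}]{a\sin(Kx_1)}
  \le C\norm[L^\infty]{a}+C\norm[\cX^0]{a-a_K}.
\]
The last term tends to zero by dominated convergence, and \eqref{eq:W-small} follows.

The bound for the first term in \eqref{eq:W-errors} is immediate from \eqref{eq:W}. The bound for the second follows from
\[
  (\Delta+K^2)W=\nabla^\perp\big(2K(\partial_1a)\cos(Kx_1)+(\Delta a)\sin(Kx_1)\big).
\]
For the third, expand
\[
  W\otimes W=\tfrac12K^2a^2\big(1+\cos(2Kx_1)\big)e_2\otimes e_2+M,
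  \qquad \norm[\cX^0]{M}\le C_NK.
\]
By the definition of $v_0$,
\[
  \Pcal\diver(W\otimes W)+2K^2v_0
  =\tfrac12K^2\,\Pcal\big(\partial_2(a^2)\cos(2Kx_1)e_2\big)+\Pcal\diver M.
\]
The last term is handled by \eqref{eq:X}. For the other, note that
\[
  2K\partial_2(a^2)\cos(2Kx_1)
  =\partial_1\big(\partial_2(a^2)\sin(2Kx_1)\big)-\partial_2\big(\partial_1(a^2)\sin(2Kx_1)\big),
\]
and the right side has $\cX^{-1}$ norm at most $C_N$.
\end{proof}

\section{Nonlinear control of the Navier--Stokes flow}
\label{sec:NS}

\subsection{A posteriori stability}

\begin{lemma}[Stability under a weighted residual bound]
\label{lem:stability}
Let $\bar u\in C^1([0,1];H^\infty)$ be divergence free, and put $R=\partial_t\bar u-\Delta\bar u+\Pcal\diver(\bar u\otimes\bar u)$. Suppose that
\begin{equation}
\label{eq:rho}
  \rho:=\int_0^1\norm[\cX^{-1}]{R(s)}
  \exp\Big(4\int_s^1\norm[\cX^0]{\bar u(t)}^2\dd t\Big)\dd s<\frac14.
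\end{equation}
Then the classical Navier--Stokes solution $U$ with $U(0)=\bar u(0)$ exists on $[0,1]$, and
\[
  \int_0^1\norm[L^\infty]{\nabla(U-\bar u)}\dd t\le2\rho.
\]
\end{lemma}

\begin{proof}
Let $T^*$ be the lifespan of $U$. On $I=[0,1]\cap[0,T^*)$, the difference $w=U-\bar u$ solves
\[
  \partial_tw-\Delta w=f:=-\Pcal\diver(\bar u\otimes w+w\otimes\bar u+w\otimes w)-R,
  \qquad w(0)=0.
\]
By \eqref{eq:X} and \eqref{eq:rho}, $f\in L^1_{\mathrm{loc}}(I;\cX^{-1})$. The formula $\widehat w(t)=\int_0^te^{-(t-s)|\xi|^2}\widehat f(s)\dd s$ then shows that $w\in C(I;\cX^{-1})$ and that
\[
  \norm[\cX^{-1}]{w(t)}+\int_0^t\norm[\cX^1]{w}\dd s\le\int_0^t\norm[\cX^{-1}]{f}\dd s.
\]
Using \eqref{eq:X} and $2xy\le4x^2+y^2/4$, we find
\begin{align*}
  \norm[\cX^{-1}]{f}
  &\le2\norm[\cX^0]{\bar u}\norm[\cX^0]{w}+\norm[\cX^0]{w}^2+\norm[\cX^{-1}]{R}\\
  &\le4\norm[\cX^0]{\bar u}^2\norm[\cX^{-1}]{w}
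   +\big(\tfrac14+\norm[\cX^{-1}]{w}\big)\norm[\cX^1]{w}+\norm[\cX^{-1}]{R}.
\end{align*}
As long as $\norm[\cX^{-1}]{w}\le1/4$, it follows that
\begin{align*}
  \norm[\cX^{-1}]{w(t)}+\frac12\int_0^t\norm[\cX^1]{w}\dd s
  &\le\int_0^t\big(4\norm[\cX^0]{\bar u}^2\norm[\cX^{-1}]{w}+\norm[\cX^{-1}]{R}\big)\dd s\\
  &\le\rho,
\end{align*}
where the last step is Gronwall's inequality. Since $\rho<1/4$, continuity extends this bound to all of $I$. By \eqref{eq:embed}, $\int_I\norm[L^\infty]{\nabla w}\dd t\le2\rho$, and \eqref{eq:continuation} forces $T^*>1$.
\end{proof}

\subsection{An exact flow with large strain}

\begin{proposition}[Large strain from small data]
\label{prop:strain}
For all $\delta,L>0$ there is a symmetric divergence-free field $U_0\in C_c^\infty(\R^d;\R^d)$ with $\norm[\dot B^{-1}_{\infty,1}]{U_0}<\delta$ whose classical Navier--Stokes solution $U$ exists on $[0,1]$ and satisfies
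\[
  \int_0^1\partial_1U_1(t,0)\dd t>L.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:scales} and \eqref{eq:W-small}, we can fix $N$ so large that
\begin{equation}
\label{eq:N}
\begin{gathered}
  \limsup_{K\to\infty}\norm[\dot B^{-1}_{\infty,1}]{W}<\delta,
  \qquad
  \beta_Ne^{8\beta_N}<\frac14,\\
  \int_0^1\partial_1v_1(t,0)\dd t>L+1.
\end{gathered}
\end{equation}
Take $U_0=W$, with $K$ still to be chosen, and define
\[
  \bar u=e^{-K^2t}W+z,
  \qquad
  z=v-e^{-2K^2t}v_0.
\]
Then $\bar u$ is divergence free and $\bar u(0)=W$. Since $v$ solves the heat equation, the residual of $\bar u$ is
\begin{align*}
  R={}&-e^{-K^2t}(\Delta+K^2)W
  +e^{-2K^2t}\big(\Pcal\diver(W\otimes W)+2K^2v_0+\Delta v_0\big)\\
  &+\Pcal\diver\big(e^{-K^2t}(W\otimes z+z\otimes W)+z\otimes z\big).
\end{align*}
From $\norm[\cX^0]{v}\le\norm[\cX^0]{v_0}$ we get
\[
  \norm[\cX^0]{z}\le2\norm[\cX^0]{v_0},
  \qquad
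  \norm[\cX^0]{z}^2\le\norm[\cX^0]{v}^2+3e^{-2K^2t}\norm[\cX^0]{v_0}^2.
\]
Also $\norm[\cX^{-1}]{\Delta v_0}=\norm[\cX^1]{v_0}\le C_N$. Hence \eqref{eq:X} and \eqref{eq:W-errors} provide a constant $A$, depending on $N$ but not on $K$, such that
\begin{align*}
  \norm[\cX^0]{\bar u(t)}&\le AKe^{-K^2t}+\norm[\cX^0]{v(t)},\\
  \norm[\cX^{-1}]{R(t)}&\le AKe^{-K^2t}+\norm[\cX^0]{v(t)}^2.
\end{align*}
The first line implies $4\int_s^1\norm[\cX^0]{\bar u}^2\dd t\le4A^2e^{-2K^2s}+8\beta_N$. The quantity in \eqref{eq:rho} therefore obeys
\begin{equation}
\label{eq:rho-bound}
  \rho\le e^{8\beta_N}\left(\frac{Ae^{4A^2}}{K}
  +\int_0^1\exp\big(4A^2e^{-2K^2s}\big)\norm[\cX^0]{v(s)}^2\dd s\right).
\end{equation}
By dominated convergence, the right side tends to $\beta_Ne^{8\beta_N}<1/4$ as $K\to\infty$.

For large $K$, Lemma~\ref{lem:stability} thus gives a solution $U$ on $[0,1]$. Since $W$ vanishes near the origin,
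\[
  \int_0^1\partial_1U_1(t,0)\dd t
  \ge\int_0^1\partial_1v_1(t,0)\dd t-\frac{\norm[L^\infty]{\nabla v_0}}{2K^2}-\frac12.
\]
In view of \eqref{eq:N}, all the assertions hold once $K$ is large enough.
\end{proof}

\begin{remark}[The role of the weight]
The constant $A$ is large, and the part $\norm[\cX^0]{v}^2$ of the residual bound does not decrease with $K$. What makes \eqref{eq:rho-bound} small is that the weight in \eqref{eq:rho} involves only times later than $s$. Almost all of this part of the error is made after the wave has decayed, so the wave cannot amplify it.
\end{remark}

\section{Proof of endpoint norm inflation}
\label{sec:proof}

\subsection{A weak magnetic field}

Let $G=-\nabla^\perp(x_2\chi)$. This is a divergence-free field in $C_c^\infty$, and
\begin{equation}
\label{eq:G}
  G(0)=e_1,\qquad G\circ S_1=-S_1G,\qquad G\circ S_i=S_iG\quad(i\ge2).
\end{equation}

\begin{lemma}[Amplification at the stagnation point]
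\label{lem:weak}
Let $U$ be a classical Navier--Stokes solution on $[0,1]$ with symmetric initial value $U_0$. For all sufficiently small $\mu>0$, the classical solution $(u^\mu,b^\mu)$ of \eqref{eq:MHD} with $\nu=1$ and data $(U_0,\mu G)$ exists on $[0,1]$, and
\[
  \lim_{\mu\to0}\mu^{-1}b^\mu_1(1,0)=\exp\int_0^1\partial_1U_1(t,0)\dd t.
\]
\end{lemma}

\begin{proof}
We omit the superscript $\mu$. With $w=u-U$ and a suitable pressure $Q$,
\begin{align*}
  \partial_tw-\Delta w+\big((U+w)\cdot\nabla\big)w+\nabla Q&=(b\cdot\nabla)b-(w\cdot\nabla)U,\\
  \partial_tb+\big((U+w)\cdot\nabla\big)b&=(b\cdot\nabla)w+(b\cdot\nabla)U.
\end{align*}
Fix an integer $m>d/2+1$ and let $E=\norm[H^m]{w}^2+\norm[H^m]{b}^2$. Apply $\partial^\alpha$, $|\alpha|\le m$, and pair the equations with $\partial^\alpha w$ and $\partial^\alpha b$. The viscous term has a good sign. The pressure and the top-order transport terms drop out by incompressibility, and so does the sum
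\[
  \int_{\R^d}(b\cdot\nabla)\partial^\alpha b\cdot\partial^\alpha w\dd x
  +\int_{\R^d}(b\cdot\nabla)\partial^\alpha w\cdot\partial^\alpha b\dd x.
\]
The terms $(w\cdot\nabla)U$ and $(b\cdot\nabla)U$ are estimated in the algebra $H^m$. What remains are commutators, to which we apply Moser's inequality \cite[Chapter~3]{MB},
\[
  \norm[L^2]{[\partial^\alpha,f\cdot\nabla]g}
  \le C\big(\norm[L^\infty]{\nabla f}\norm[H^m]{g}+\norm[H^m]{f}\norm[L^\infty]{\nabla g}\big).
\]
Since $H^m\subset W^{1,\infty}$, the outcome is
\begin{equation}
\label{eq:energy}
  E'\le C\big(\norm[H^{m+1}]{U}+\norm[L^\infty]{\nabla w}+\norm[L^\infty]{\nabla b}\big)E.
\end{equation}
In particular, $E'\le C_UE$ as long as $E\le1$, while $E(0)=\mu^2\norm[H^m]{G}^2$. For small $\mu$, continuity and \eqref{eq:continuation} show that the solution exists on $[0,1]$ with $E\le e^{C_U}\mu^2\norm[H^m]{G}^2$. Thus $\nabla u\to\nabla U$ uniformly on $[0,1]\times\R^d$ as $\mu\to0$.

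For either sign, the map $(u,b)\mapsto(S_iu\circ S_i,\pm S_ib\circ S_i)$ takes solutions to solutions. By \eqref{eq:G}, for each $i$ one of the two signs fixes the data. Uniqueness then implies that $u(t)$ is symmetric. By \eqref{eq:stagnation}, the first component of the magnetic equation at $x=0$ reduces to
\[
  \frac{\mathrm d}{\mathrm dt}b_1(t,0)=\partial_1u_1(t,0)\,b_1(t,0),
  \qquad b_1(0,0)=\mu.
\]
Hence $\mu^{-1}b_1(1,0)=\exp\int_0^1\partial_1u_1(t,0)\dd t$, and we let $\mu\to0$.
\end{proof}

\subsection{Rescaling}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu,\varepsilon>0$. Choose $\eta>0$ and then $L>0$ such that
\[
  \nu\eta\norm[\dot B^0_{\infty,1}]{G}<\frac\varepsilon2,
  \qquad
  \nu\eta e^L>\varepsilon^{-1}.
\]
Let $U$ be given by Proposition~\ref{prop:strain} for this $L$ and for $\delta=\varepsilon/(2\nu)$. For a large integer $n$, put $\lambda=2^n$ and $\mu=\eta/\lambda$. With the solution from Lemma~\ref{lem:weak}, define
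\[
  (u,b)(t,x)=\nu\lambda\,(u^\mu,b^\mu)(\nu\lambda^2t,\lambda x),
  \qquad 0\le t\le t_n:=\frac1{\nu\lambda^2}.
\]
This is the classical solution of \eqref{eq:MHD} with viscosity $\nu$ and data
\[
  u_0(x)=\nu\lambda U_0(\lambda x),
  \qquad
  b_0(x)=\nu\eta\,G(\lambda x).
\]
Both fields are divergence free and belong to $C_c^\infty$. A dyadic dilation only shifts the Littlewood--Paley blocks, so
\[
  \norm[\dot B^{-1}_{\infty,1}]{u_0}+\norm[\dot B^0_{\infty,1}]{b_0}
  =\nu\norm[\dot B^{-1}_{\infty,1}]{U_0}+\nu\eta\norm[\dot B^0_{\infty,1}]{G}<\varepsilon
\]
for every $n$. As $n\to\infty$, we have $t_n\to0$ and, by Lemma~\ref{lem:weak},
\[
  b_1(t_n,0)=\nu\eta\,\mu^{-1}b^\mu_1(1,0)
  \longrightarrow\nu\eta\exp\int_0^1\partial_1U_1(t,0)\dd t>\varepsilon^{-1}.
\]
Take $t_\varepsilon=t_n$ with $n$ so large that $t_n<\varepsilon$ and $b_1(t_n,0)>\varepsilon^{-1}$. Then \eqref{eq:large} follows from \eqref{eq:embed}.
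\end{proof}

\section{Concluding remarks}

The proof traces the magnetic instability to a property of the Navier--Stokes equations alone: smallness of the datum in $\dot B^{-1}_{\infty,1}$ gives no bound on the stretching at a stagnation point. The magnetic field merely records that stretching. The construction of \cite{BGG} gives a different kind of information, namely a lower bound in each of a prescribed family of dyadic shells, which the theorem does not require.

Because the lower bound in \eqref{eq:large} is pointwise, it applies to every norm that dominates the $L^\infty$ norm. In particular, Theorem~\ref{thm:main} also holds for the inhomogeneous pair $B^{-1}_{\infty,1}\times B^0_{\infty,1}$, whose norms on the data are bounded by a constant times the homogeneous ones.

\begin{thebibliography}{99}

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin, R.~Danchin,
\emph{Fourier Analysis and Nonlinear Partial Differential Equations},
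Springer, 2011.

\bibitem{BGG}
Y.~Ban, B.~Guo, M.~Guo,
Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD,
arXiv:2609.17192 (2026).

\bibitem{BL}
J.~Bourgain, D.~Li,
Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces,
Invent. Math. 201 (2015) 97--157.

\bibitem{BP}
J.~Bourgain, N.~Pavlovi\'c,
Ill-posedness of the Navier--Stokes equations in a critical space in 3D,
J. Funct. Anal. 255 (2008) 2233--2247.

\bibitem{CG}
J.-Y.~Chemin, I.~Gallagher,
Wellposedness and stability results for the Navier--Stokes equations in $\R^3$,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009) 599--624.

\bibitem{CNY}
Q.~Chen, Y.~Nie, W.~Ye,
Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces,
J. Funct. Anal. 286 (2024); arXiv:2404.14825.

\bibitem{CP}
M.~P.~Coiculescu, S.~Palasek,
Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data,
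arXiv:2503.14699 (2025).

\bibitem{EJ}
T.~M.~Elgindi, I.-J.~Jeong,
Ill-posedness for the incompressible Euler equations in critical Sobolev spaces,
Ann. PDE 3 (2017), Paper No.~7.

\bibitem{FMRR}
C.~L.~Fefferman, D.~S.~McCormick, J.~C.~Robinson, J.~L.~Rodrigo,
Higher order commutator estimates and local existence for the non-resistive MHD equations and related models,
J. Funct. Anal. 267 (2014) 1035--1056.

\bibitem{Guo}
M.~Guo,
A compensated Piola principle for critical nondiffusive parabolic systems,
arXiv:2607.05905 (2026).

\bibitem{LL}
Z.~Lei, F.~Lin,
Global mild solutions of Navier--Stokes equations,
Comm. Pure Appl. Math. 64 (2011) 1297--1304.

\bibitem{LTY}
J.~Li, W.~Tan, Z.~Yin,
Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces,
Adv. Math. 317 (2017) 786--798.

\bibitem{MB}
A.~J.~Majda, A.~L.~Bertozzi,
\emph{Vorticity and Incompressible Flow},
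Cambridge University Press, 2002.

\bibitem{WYY}
Z.~Wan, W.~Ye, Z.~Yin,
Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous,
arXiv:2608.02330 (2026).

\bibitem{BWang}
B.~Wang,
Ill-posedness for the Navier--Stokes equations in critical Besov spaces $\dot B^{-1}_{\infty,q}$,
Adv. Math. 268 (2015) 350--372.

\bibitem{YWang}
Y.~Wang,
Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD,
arXiv:2611.01124 (2026).

\end{thebibliography}

\end{document}
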